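\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\dol}{\texttt{\$}}
\newcommand{\sep}{\texttt{\#}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
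\DeclareTextFontCommand{\tdef}{\itshape\bfseries}

\title{\textbf{Undecidable dimension problems for self-affine sets\\ and their boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer two questions of Jolivet and Kari about planar self-affine sets given by finitely many rational affine contractions. First, it is undecidable whether such a set has Hausdorff dimension $2$. Second, when the set has nonempty interior, the dimension of its boundary cannot be computed, and we determine its possible values in $[1,2)$. They are exactly the $\Sigma^0_3$ reals for Hausdorff dimension, and exactly the $\Sigma^1_1$ reals for packing dimension. The proofs use multi-tape automata. In contrast, we show that the Hausdorff dimension of the attractor of a multi-tape automaton can always be computed to any precision.
\end{abstract}

\section{Introduction}

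An affine \tdef{iterated function system (IFS)} is a finite family of contracting affine maps $f_1,\ldots,f_n$ of $\bbR^d$. Exactly one nonempty compact set satisfies $K=\bigcup_i f_i(K)$~\cite{Hut81}. It is called the \tdef{attractor} of the IFS, or a \tdef{self-affine set}. We call it \tdef{rational} if the maps have rational coefficients. A rational self-affine set is specified by finitely many integers, so one can ask which of its geometric invariants an algorithm can find.

The most studied invariant is the Hausdorff dimension $\dimH K$. Under suitable genericity or separation assumptions it equals Falconer's affinity dimension~\cite{Fal88,BHR19,HR22,Rap26}, which is computable~\cite{Mor16}. Other formulas cover various carpets and sponges~\cite{KP96,Bar07,DS17}. When $K$ has nonempty interior, the quantity of interest is the dimension of the boundary $\partial K$. For self-similar lattice tiles it is obtained from an eigenvalue of an explicit integer matrix~\cite{SW99,DKV00}.

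On the negative side, Dube~\cite{Dub93} used multi-tape automata to show that one cannot decide whether a rational planar self-affine set meets the diagonal. Jolivet and Kari~\cite{JK14} proved that nonempty interior is undecidable for the larger class of graph-directed systems. They asked two questions about the dimension of planar self-affine sets. Is the equality $\dimH K=2$ decidable? If $K$ has nonempty interior, is $\dimH\partial K$ computable?

\paragraph{Our results}
Both answers are negative, already for ordinary IFS with diagonal linear parts. Theorem~\ref{theo:full} states that no algorithm separates the rational planar self-affine sets with nonempty interior from those of dimension less than $2$.

Our main result, Theorem~\ref{theo:main}, describes the dimensions of boundaries. Call a real number $s$ a \tdef{$\Sigma^0_3$ real} if the set $\{r\in\bbQ:r<s\}$ is $\Sigma^0_3$, and define \tdef{$\Sigma^1_1$ reals} likewise (see~\cite{Rog67} for these classes). Write $\dimP$ for packing dimension, and let $K$ range over the rational planar self-affine sets with nonempty interior. Then, for $1\leq s<2$,
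\begin{align*}
s=\dimH\partial K \text{ for some } K &\iff s \text{ is a } \Sigma^0_3 \text{ real},\\
s=\dimP\partial K \text{ for some } K &\iff s \text{ is a } \Sigma^1_1 \text{ real}.
\end{align*}
The implications from left to right use only that $K$ is a computable compact set, so self-affinity puts no further restriction on these numbers. In particular, $\dimH\partial K$ need not be computable from the halting problem, and $\dimP\partial K$ need not be definable in first-order arithmetic. No algorithm approximates either of them with a better guarantee than the constant answer $3/2$ (Corollary~\ref{coro:complete}). The theorem is analogous to the description by Hochman and Meyerovitch of the entropies of multidimensional shifts of finite type~\cite{HM10}.

One approach suggested in~\cite{JK14} was to obtain uncomputability of dimension from the entropy of multi-tape automata. Theorem~\ref{theo:computable} shows that this cannot work for the attractors themselves: their Hausdorff dimension is computable, for any number of tapes and with arbitrary overlaps. We do not settle whether $\dimH K$ is a computable number for every rational self-affine set.

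Section~\ref{sect:automata} constructs the two automata that we need. Section~\ref{sect:ifs} turns automata with many states into ordinary IFS. The negative results are proved in Section~\ref{sect:und}, and the algorithm is given in Section~\ref{sect:comp}.

\section{Multi-tape automata}
\label{sect:automata}

\subsection{Definitions}

We use the model of~\cite{JK14}. Let $A_1,\ldots,A_d$ be alphabets with at least two letters. A \tdef{$d$-tape automaton} is a finite directed graph. Its vertices form the set $\mcQ$ of \tdef{states}, and its edges, the \tdef{transitions}, carry labels $w_1|\cdots|w_d$ with $w_i\in A_i^+$. A path, or \tdef{run}, \tdef{reads} the tapewise concatenation of its labels. Note that every head advances at every transition.

A \tdef{configuration} is an element of $A_1^\bbN\times\cdots\times A_d^\bbN$. It is \tdef{$q$-accepted} if some infinite run from $q$ reads it, and \tdef{$q$-rejected} otherwise. By K\H{o}nig's lemma the $q$-accepted configurations form a closed set. A configuration is \tdef{$q$-critical} if it is $q$-accepted and is a limit of $q$-rejected configurations.

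The next definition isolates the automata that we will be able to simulate by an IFS.

\begin{defi}
\label{defi:padded}
Consider a $2$-tape automaton with alphabet $A\cup\{\dol\}$ on both tapes, where $\dol\notin A$, and with a distinguished state $o$. It is \tdef{padded} if every transition $q\to r$ with label $ua|vb$, where $a$ and $b$ are letters, satisfies the following.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $r\neq o$, then the label contains no $\dol$, and there is a transition $q\to o$ labelled $u\dol|v\dol$.
\item\label{P2} If $r=o$ and $a\neq\dol$, then there is a transition $q\to o$ labelled $ua'|vb$ for every $a'\in A\cup\{\dol\}$. The same holds with the roles of the tapes exchanged.
\end{enumerate}
\end{defi}

\subsection{An automaton whose runs resynchronize}

An instance of the \tdef{Post correspondence problem (PCP)} is a pair of nonerasing morphisms $g,h:I^*\to C^*$. A solution is a word $w\in I^+$ with $g(w)=h(w)$. The existence of a solution is undecidable~\cite{Pos46}.

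It is classical that a $2$-tape automaton can recognize non-solutions by guessing which of the two morphisms fails~\cite{FR68}, and this idea is used in~\cite{JK14}. Different guesses normally leave the heads at different positions. The runs then multiply, and the failure of one of them says little about dimension. We will force all runs to meet again.

Fix an integer $\Lambda\geq4$. The \tdef{shape} of $u|v$ is $(|u|,|v|)$. The shapes $(1,j)$ and $(j,1)$ with $1\leq j\leq\Lambda$ are \tdef{elementary}. A pair $(m,n)$ of positive integers is \tdef{balanced} if $m\leq\Lambda n$ and $n\leq\Lambda m$, or equivalently if it is a sum of elementary shapes. A \tdef{block} is a pair of words of one of the following forms, where $u,v\in A^*$:
\[
u\dol|v\dol \text{ of balanced shape},\qquad
u|v\dol \text{ of shape } (\Lambda n,n),\qquad
u\dol|v \text{ of shape } (m,\Lambda m).
\]
A configuration containing $\dol$ begins with exactly one block. Indeed, if the first occurrences of $\dol$ on its tapes are at positions $m$ and $n$ (one of which may be infinite), this block has shape $(\min(m,\Lambda n),\min(n,\Lambda m))$. Removing this block and repeating gives the \tdef{successive blocks} of the configuration.

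In the next statement, transitions into $o$ are called \tdef{closing} and the others \tdef{inner}. An \tdef{excursion} is a run, from any state, made of zero or more inner transitions followed by one closing transition.

\begin{prop}
\label{prop:sync}
From an instance of PCP one can compute an integer $\Lambda\geq 4$ and a padded automaton such that:
\begin{enumerate}
\item\label{sync1} every excursion reads a block;
\item\label{sync2} the instance has no solution if and only if every block is read by an excursion from $o$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be the disjoint union of $I$, $C$ and $\{\square\}$, and let $\Lambda\geq4$ bound the lengths of the words $g(i)$ and $h(i)$ for $i\in I$. The inner transitions are listed below. All their labels are over $A$, and when only a shape is specified, all labels of that shape are included.
\begin{enumerate}[label=(\alph*)]
\item\label{ta} $o\to L$ and $L\to L$, of shape $(\Lambda,1)$.
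\item\label{tb} $o\to V$ of shapes $(j,1)$ with $2\leq j\leq\Lambda$, and $V\to V$ of shapes $(j,1)$ with $1\leq j\leq\Lambda$.
\item\label{tc} $o\to E$ of shape $(2,1)$; $E\to E$ of shapes $(1,1)$ and $(2,1)$; $E\to F$ labelled $a|b$ for letters $a,b$ with $a\neq\square$; and $F\to F$ of shape $(1,2)$.
\item\label{td} The mirror images of \ref{ta}, \ref{tb} and \ref{tc} under exchange of the tapes, on four new states.
\item\label{te} A chain $o\to S_1\to\cdots\to S_{12\Lambda}$, of shape $(1,1)$.
\item\label{tf} $W\to W$, of all elementary shapes.
\item\label{tg} For $\varphi\in\{g,h\}$ and $q\in\{o,U_\varphi\}$:
\begin{itemize}
\item $q\to U_\varphi$ labelled $i|\varphi(i)$, for $i\in I$;
\item $q\to W$ labelled $i|v$, for $i\in I$ and every word $v\neq\varphi(i)$ of length $|\varphi(i)|$;
\item $q\to W$ labelled $a|b$ for letters $a,b$ with $a\notin I$, except when $q=U_\varphi$ and $a=b=\square$.
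\end{itemize}
\end{enumerate}
The closing transitions are those required by \ref{P1}, the transitions from $o$ and from $L$ labelled $ua|\dol$ with $u\in A^{\Lambda-1}$ and $a\in A\cup\{\dol\}$, and the mirror images of the latter. This automaton is padded.

\ref{sync1} All transitions have elementary shape. An excursion whose last label ends with $\dol$ on both tapes therefore reads a block of the first form. Any other excursion, up to symmetry, closes from $o$ or from $L$. No inner transition enters $o$, and only those of \ref{ta} enter $L$. Hence all its transitions have shape $(\Lambda,1)$, and it reads a block of the second form.

\ref{sync2} Suppose that some block is not read by any excursion from $o$. By \ref{ta}, \ref{tb} and their mirror images, it is of the first form and has shape $(m,m)$. By \ref{te}, $m>12\Lambda$.

We claim that both words carry $\square$ at every position $k$ with $2m/3<k<m$. Otherwise, by symmetry, the first word has another letter at such a position. Put $\ell=m-k$, so that $\ell\geq1$ and $k-1-2\ell\geq0$. Using \ref{tc}, make $\ell$ steps of shape $(2,1)$, then $k-1-2\ell$ steps of shape $(1,1)$, and then move to $F$. The heads have now read $k$ and $k-\ell$ letters. A further $\ell$ steps of shape $(1,2)$, the last one closing, complete the block. This contradiction proves the claim.

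Now fix $\varphi$ and follow the transitions \ref{tg}. The letters read on the way into $U_\varphi$ differ from $\square$, so in that state each head has read at most $2m/3$ letters. After one more transition each has read at most $2m/3+\Lambda\leq 3m/4$ letters. If the run entered $W$, the rest of the block would thus have balanced shape, and \ref{tf} would complete the excursion. So the run is stuck in $U_\varphi$ in front of $\square|\square$. This means that the first word begins with $w\square$ for some $w\in I^+$ and the second begins with $\varphi(w)\square$. As this holds for both choices of $\varphi$, we get $g(w)=h(w)$.

Conversely, let $w$ be a solution, and consider the block $w\square\cdots\square\dol\,|\,g(w)\square\cdots\square\dol$ of shape $(m,m)$ with $m$ large. It is too long for \ref{te} or for a single transition. An excursion from $o$ that closes from $L$, $V$ or $E$ reads words of different lengths. One that closes from $F$ and has shape $(m,m)$ needs a letter of $A\setminus\{\square\}$ beyond position $2m/3$. The mirror states are excluded in the same way. Finally, the runs using \ref{tg} get stuck in front of $\square|\square$, far from any $\dol$. So no excursion from $o$ reads this block.
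\end{proof}

\subsection{An automaton with prescribed critical configurations}
\label{subsec:critical}

A \tdef{tree} is a prefix-closed set $T\subseteq\{0,1\}^*$. We write $\omega_{\leq j}$ for the prefix of length $j$ of $\omega\in\{0,1\}^\bbN$, and $[T]$ for the set of sequences all of whose prefixes lie in $T$. Let $T$ be a recursively enumerable (r.e.) tree.

We first encode $T$ by a rewriting relation $\vdash$. Take a Turing machine with one semi-infinite tape that halts exactly on the inputs in $T$, and call its halting state $\dagger$. Write its instantaneous descriptions in the usual way, as words over an alphabet $\Gamma'$ disjoint from $\{0,1\}$, with the state inserted in front of the scanned symbol. Put $\Gamma=\{0,1\}\cup\Gamma'$. A binary word $c$ rewrites to $c0$, to $c1$, and to the initial description on input $c$. A description rewrites to the next description, with one more tape cell shown. A halting description rewrites to itself followed by a blank. Then:
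\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} if $c\vdash c'$ then $|c'|=|c|+1$, and a finite automaton reading $c$ and $c'$ in parallel recognizes $\vdash$;
\item\label{R2} if $c\vdash c'$, then either $c$ is binary and $c'\in\{c0,c1\}$, or $c'$ is a word over $\Gamma'$;
\item\label{R3} a binary word $c$ rewrites in finitely many steps to a word containing $\dagger$ if and only if $c\in T$, and any such chain can be continued forever.
\end{enumerate}

Next we fix the format of the tapes. Let $M\geq1$, let $D$ be a nonempty finite set of new letters, and put $A=\Gamma\cup\{\sep\}\cup D$. A tape is divided into \tdef{zones}, each ending with $\sep$. A zone consists of \tdef{cells}, and each cell \tdef{spells} one symbol of $\Gamma\cup\{\sep\}$. In a \tdef{short} zone a cell is just its symbol. In a \tdef{long} zone the cells are
\[
1v \quad (v\in D^M),\qquad a0^M \quad (a\in\Gamma\setminus\{1\}),\qquad \sep,
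\]
and each spells its first letter. Each zone has a \tdef{type} in $\bbZ/3\bbZ$, which increases by $1$ from one zone to the next. The long zones are those of type $0$ on the first tape and those of type $1$ on the second tape. Given the type of its first zone, a tape has at most one decomposition into cells.

For $j\geq1$, $\tau\in\bbZ/3\bbZ$ and $\omega\in\{0,1\}^\bbN$, let $Z(j,\tau,\omega)$ be the set of configurations whose two tapes, starting with type $\tau$, both spell
\[
\omega_{\leq j}\,\sep\,\omega_{\leq j+1}\,\sep\,\omega_{\leq j+2}\,\sep\cdots.
\]
The letters from $D$ are chosen freely and independently on the two tapes. Let $\mcN$ be the set of configurations over $A$ in which at least one tape has only finitely many letters from $D$.

\begin{prop}
\label{prop:critical}
From $T$, $M$ and $D$ one can compute a padded automaton over $A\cup\{\dol\}$, whose number of states does not depend on $D$, such that:
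\begin{enumerate}
\item\label{crit1} every configuration is $o$-accepted;
\item\label{crit2} there is a state $q_0$ such that all elements of $Z(1,0,\omega)$ with $\omega\in[T]$ are $q_0$-critical;
\item\label{crit3} for every state $q$, a $q$-critical configuration either lies in $\mcN$, or lies in some $Z(j,\tau,\omega)$ with $\omega\in[T]$ once a finite prefix is removed from each tape.
\end{enumerate}
\end{prop}

\begin{proof}
State $o$ has a loop $a|b$ for every pair of letters, which gives \ref{crit1}. To \emph{raise an alarm} means to move to $o$. To \emph{stop} means to move to a state without outgoing transitions. All other states remember the types of the zones under the two heads, and raise an alarm if a tape does not present the cells that they are about to read.

There are three \emph{hub} states $q_\tau$, in which both heads are at the start of a zone of type $\tau$. From a hub the automaton chooses one of two deterministic procedures.
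\begin{itemize}
\item \emph{Copy.} At each step, read one cell on each tape, and raise an alarm if they spell different symbols. On reading $\sep$ on both tapes, stop if $\dagger$ occurred in this zone, and go to $q_{\tau+1}$ otherwise.
\item \emph{Check, first phase.} At each step read one cell on the second tape. On the first tape read three cells at the first step and two at each later step. The phase ends as soon as two symbols $\sep$ have been read on the first tape, or one on the second. Raise an alarm unless the cells read spell an element of $\Gamma^*\sep\Gamma^*\sep$ on the first tape and an element of $\Gamma^*\sep$ on the second.

\emph{Check, second phase.} At each step read one cell on each tape, until $\sep$ is read on either tape. In that last step read one more cell on the first tape. Stop if this phase has spelled $c'\sep$ on the first tape and $c\sep$ on the second, with $c\vdash c'$. Raise an alarm otherwise.
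\end{itemize}
By \ref{R1} finitely many states suffice, independently of $D$. The outcome of a step depends only on the next $3(M+1)$ letters of each tape. We label the alarms by all the corresponding pairs of words of length $3(M+1)+1$, so that \ref{P2} holds. We also add the transitions required by \ref{P1}. These apply only when a step meets $\dol$ and would raise an alarm anyway. The automaton is now padded.

Suppose that both tapes spell $c_0\sep c_1\sep c_2\sep\cdots$, and that Check is started in front of $c_k$. It then stops if
\begin{equation}
\label{eq:check}
|c_{k+1}|=|c_k|+1\quad\text{and}\quad c_{k+1}\vdash c_{k+2},
\end{equation}
and raises an alarm otherwise.

\ref{crit2} An element of $Z(1,0,\omega)$ is $q_0$-accepted by repeating Copy forever. Let $\omega\in[T]$. By \ref{R3}, for any $k$ we can keep the first $k$ zones and continue both tapes with an infinite $\vdash$-chain in which $\dagger$ occurs. On the new configuration no alarm is raised, Copy eventually stops, and each of the finitely many Checks stops. So it is $q_0$-rejected.

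\ref{crit3} Consider a $q$-critical configuration. No run on it raises an alarm, since all nearby configurations would then be accepted. Take an infinite run. It reads only letters of $A$.

Suppose first that it visits hubs finitely often. It then reads finitely many symbols $\sep$, so both heads end in infinite zones. In both procedures, the type under the first head minus the type under the second head is $0$ or $1$. These two zones are therefore not both long, and the configuration lies in $\mcN$.

Otherwise, remove the words read before the first visit to a hub. What remains is critical for that hub, and both its tapes spell a sequence $c_0\sep c_1\sep\cdots$ without $\dagger$. Since no Check raises an alarm, \eqref{eq:check} holds for all $k\geq0$. If some $c_k$ with $k\geq1$ is not binary, then by \ref{R2} the symbol $1$ is spelled finitely often, and again the configuration lies in $\mcN$. If all are binary, then $c_1,c_2,\ldots$ are consecutive prefixes of a sequence $\omega$, and it remains to prove that $\omega\in[T]$.

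Fix $k\geq1$, and take a configuration that is rejected from the hub and agrees with ours up to the end of the zones spelling $c_k$. On this configuration, repeating Copy must end with a stop. Its tapes thus spell common words $c_0,\ldots,c_k,c'_{k+1},\ldots,c'_e$, where $c'_e$ contains $\dagger$. None of the Checks started along the way raises an alarm, so $c_k\vdash c'_{k+1}\vdash\cdots\vdash c'_e$. By \ref{R3}, $c_k\in T$.
\end{proof}

\begin{rema}
The attractor of an ordinary IFS will display all the states, so \ref{crit3} is needed for every $q$. In particular we cannot avoid runs that stay in one zone forever and never complete a test. This is why the long zones are staggered. A run trapped in a zone sees free letters on at most one tape, whereas on $Z(j,\tau,\omega)$ they can fill most of both tapes.
\end{rema}

\section{Affine IFS associated with multi-tape automata}
\label{sect:ifs}

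Suppose that the alphabets are $A_i=\{0,\ldots,B_i-1\}$. For a configuration $c$, let $\Delta(c)\in[0,1]^d$ be the point whose $i$th coordinate has the $i$th tape as its expansion in base $B_i$. For a tuple of possibly empty words $w=w_1|\cdots|w_d$, let $f_w$ be the affine map such that $f_w(\Delta(c))=\Delta(wc)$. It has rational coefficients and linear part $\operatorname{diag}(B_i^{-|w_i|})$. As in~\cite{Dub93,JK14}, the \tdef{attractor} of state $q$ is the compact, possibly empty, set
\[
X_q=\{\Delta(c): c\text{ is $q$-accepted}\}.
\]
It is the union of the sets $f_w(X_r)$ over the transitions $q\to r$, where $w$ is the label of the transition.

Until Section~\ref{sect:comp} we have $d=2$ and $B_1=B_2=B$. Let $G$ be the countable union of the horizontal and vertical lines whose constant coordinate lies in $\bbZ[1/B]$.

\begin{lemm}
\label{lemm:boundary}
If $\Delta(c)\notin G$, then $\Delta(c)\in\partial X_q$ if and only if $c$ is $q$-critical.
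\end{lemm}

\begin{proof}
A point outside $G$ has only one expansion, so $\Delta(c)\in X_q$ exactly when $c$ is $q$-accepted. The images of the cylinders containing $c$ form a basis of neighbourhoods of $\Delta(c)$. Such an image lies in $X_q$ exactly when the whole cylinder is $q$-accepted. Indeed, the rejected configurations form an open set, and every nonempty open set contains a configuration whose image is outside $G$.
\end{proof}

Let $\mcM$ be a padded automaton with $N$ states, put $\sigma=4N+1$, and let $B\geq\sigma(|A|+1)$. Identify the letters of $A$ with the digits $\sigma,2\sigma,\ldots,|A|\sigma$, and call the other digits of $\{0,\ldots,B-1\}$ \tdef{fillers}. The fillers form intervals of at least $4N$ digits. Let $\mcM_B$ be the automaton obtained by replacing the occurrences of $\dol$ in the labels by fillers, in all possible ways.

We place the states on a finite pattern. Choose a bijection $q\mapsto t_q$ from $\mcQ$ onto $\{N,\ldots,2N-1\}$, and put
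\[
J=\{0,\ldots,N-1\}\cup\{2N,\ldots,3N-1\},\qquad P=J^2\cup\{(t_q,t_q):q\in\mcQ\}.
\]
Define $s:P\to\mcQ$ by $s(p)=o$ for $p\in J^2$ and $s(t_q,t_q)=q$.

\begin{prop}
\label{prop:ifs}
Suppose that $\mcM$ has a loop at $o$. One can compute an automaton $\mcM'$, with attractors $X'_q$, and a rational IFS with invertible diagonal linear parts, such that:
\begin{enumerate}
\item\label{ifs1} $\mcM'$ is obtained by adding transitions to $\mcM_B$; each added transition has the same source and label as a transition of $\mcM_B$ into $o$, and this label is not $0|0$;
\item\label{ifs2} the attractor of the IFS is $K=\bigcup_{p\in P}\big(X'_{s(p)}+p\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{stamp} at a state $q$ is a triple $(u,v,z)$, where $u,v$ are possibly empty words and $z\in\bbZ^2$, with the following property. For every $p\in P$, the point $(a,b)=p+z$ is a pair of digits, and $\mcM_B$ has a transition labelled $ua|vb$ from $q$ into $s(p)$ or into $o$. The stamp \emph{produces} the transitions $q\to s(p)$ with these labels. There are finitely many stamps. Let $\mcM'$ consist of all the transitions that they produce.

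We check that every transition $q\to r$ of $\mcM_B$ is produced. Write its label as $ua|vb$. If $r\neq o$, then $a,b\in A$, and we take $z=(a-t_r,b-t_r)$. Every point of $P$ other than $(t_r,t_r)$ differs from it in both coordinates, by less than $3N$, so its translate by $z$ is a pair of fillers. By \ref{P1}, $(u,v,z)$ is a stamp, and it produces our transition.

If $r=o$, then by \ref{P2} the pair $(a,b)$ lies in a square $z_0+\{0,\ldots,4N-1\}^2$ of pairs $(a',b')$ for which $ua'|vb'$ labels a transition $q\to o$. The four vectors $z\in z_0+\{0,N\}^2$ then give stamps. The four sets $J^2+z$ cover the square, so one of these stamps produces our transition.

A produced transition that is not in $\mcM_B$ has the same source and label as a transition into $o$, and it comes from a point $p=(t_r,t_r)$. The coordinates of $z$ are nonnegative because $(0,0)\in P$, so its last digits are at least $N$. This proves \ref{ifs1}.

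Define $K$ by the formula in \ref{ifs2}. It is compact, and it is nonempty because of the loop at $o$. We have $f_{ua|vb}(x)=f_{u|v}\big((x+(a,b))/B\big)$. Hence the transitions produced by a stamp $(u,v,z)$ at $q$ together contribute exactly $f_{u|v}((K+z)/B)$ to $X'_q$. It follows that $K$ is the union of its images under the contractions
\[
x\longmapsto p+f_{u|v}\big((x+z)/B\big),
\]
where $p\in P$ and $(u,v,z)$ is a stamp at $s(p)$. These maps form the required IFS.
\end{proof}

Both automata of Section~\ref{sect:automata} have the loop $\dol|\dol$ at $o$, so the proposition applies to them.

\section{Undecidability results for dimensions}
\label{sect:und}

\subsection{Full dimension}

\begin{theo}
\label{theo:full}
From an instance of PCP one can compute a rational planar IFS with invertible diagonal linear parts whose attractor $K$ has nonempty interior if the instance has no solution, and has upper box dimension less than $2$ otherwise. In particular, it is undecidable whether a rational planar self-affine set has Hausdorff dimension $2$.
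\end{theo}

\begin{proof}
Apply Proposition~\ref{prop:ifs} to the automaton of Proposition~\ref{prop:sync}. We speak of blocks as before, with the fillers in the role of $\dol$. Give the configurations the uniform product measure. Almost every configuration has infinitely many successive blocks, and these are independent and identically distributed.

If there is no solution, all these configurations are $o$-accepted. They are dense, so $X'_o=[0,1]^2$ and $K$ has nonempty interior.

Suppose that there is a solution, and let $\beta$ be a block that no excursion of $\mcM_B$ from $o$ reads. Count the transitions added in $\mcM'$ as closing transitions. They duplicate the source and label of existing closing transitions, so excursions still read blocks, and no excursion from $o$ reads $\beta$. Inner transitions read no filler. Therefore every infinite run of $\mcM'$ reads the successive blocks of its configuration by successive excursions. The block $\alpha=0|0$ can only be read by a single transition, which leads to $o$ by Proposition~\ref{prop:ifs}\,\ref{ifs1}. Hence a configuration in which $\alpha$ and $\beta$ are consecutive blocks is rejected from every state.

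Let $\eta>0$ be the probability that the first two blocks are $\alpha,\beta$. The probability that this pair does not occur among the first $t$ blocks is at most $(1-\eta)^{\lfloor t/2\rfloor}$. Moreover, the two lengths of a block are at most $\Lambda$ times the first position of a filler, which is geometrically distributed. By the Chernoff bound there is an integer $\ell$ such that, for all $t$, the first $t$ blocks fit within the first $\ell t$ digits of both tapes with probability at least $1-2^{-t}$. These digits determine whether the blocks fit, and if so they determine the blocks. Each $X'_q$ is therefore covered by at most
\[
B^{2\ell t}\big(2^{-t}+(1-\eta)^{\lfloor t/2\rfloor}\big)
\]
squares of side $B^{-\ell t}$. Its upper box dimension is thus less than $2$, and so is that of $K$.
\end{proof}

The same instances show that positive area and nonempty interior are undecidable for ordinary planar affine IFS.

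\subsection{Dimensions of boundaries}

We use standard facts on dimensions from~\cite[Chapter~2]{Fal97}. In particular, $\dimH$ and $\dimP$ are countably stable, invariant under invertible affine maps, and bounded by the upper box dimension. For $\omega=\omega_1\omega_2\cdots\in\{0,1\}^\bbN$, put
\[
a_k(\omega)=\frac{2}{k^2}\sum_{j=1}^k\sum_{i=1}^j\omega_i .
\]
If the letter $1$ has density $r$ in $\omega$, then $a_k(\omega)\to r$.

\begin{prop}
\label{prop:formula}
From an r.e.\ tree $T$ with $[T]\neq\varnothing$ and an integer $M\geq1$, one can compute a rational planar IFS with invertible diagonal linear parts whose attractor $K$ has nonempty interior and satisfies
\begin{align*}
\dimH\partial K&=\max\Big\{1,\ \gamma\sup_{\omega\in[T]}\liminf_{k\to\infty}a_k(\omega)\Big\},\\
\dimP\partial K&=\max\Big\{1,\ \gamma\sup_{\omega\in[T]}\limsup_{k\to\infty}a_k(\omega)\Big\},
\end{align*}
where $\gamma=\gamma_M=2M^2/((M+1)(M+3))$.
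\end{prop}

\begin{proof}
Take the automaton of Proposition~\ref{prop:critical} with $|D|=2^{eM}$, and let $B=2^{e(M+1)}$. Neither $\Gamma$ nor the number $N$ of states depends on $e$. So we can choose $e$ such that
\[
B\geq(4N+1)(|A|+1)\qquad\text{and}\qquad B\geq|A|\,(|\Gamma|+1).
\]
Let $K$ be given by Proposition~\ref{prop:ifs}. State $o$ accepts everything, so $K$ has nonempty interior, and the added transitions do not change the accepted configurations. Critical configurations contain no $\dol$, so they are the same for $\mcM$, $\mcM_B$ and $\mcM'$. Their images avoid $G$, because the digits $0$ and $B-1$ are fillers.

The pieces $X'_{s(p)}+p$ of $K$ lie in distinct squares of the integer grid. By Lemma~\ref{lemm:boundary},
\[
\partial K\setminus G=\bigcup_{p\in P}\big(p+\{\Delta(c):c\text{ is $s(p)$-critical}\}\big).
\]
We have $\dimP G=1$. We also have $\dimH\partial K\geq1$, since $K$ is bounded and has nonempty interior. The set $\Delta(\mcN)$ is a countable union of sets of upper box dimension at most $\log_B(|A|(|\Gamma|+1))\leq1$. By Proposition~\ref{prop:critical}, it is enough to show that, for all $j$ and $\tau$, the set
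\[
Y=\bigcup_{\omega\in[T]}Y_\omega,\qquad\text{where } Y_\omega=\Delta(Z(j,\tau,\omega)),
\]
satisfies $\dimH Y=\gamma\sup\liminf a_k$ and $\dimP Y=\gamma\sup\limsup a_k$.

We count digits, with error terms uniform in $\omega$. A zone spelling $\omega_{\leq i}\sep$ has $i+1$ digits if it is short. If it is long, it has $(M+1)i+1$ digits, of which $M(\omega_1+\cdots+\omega_i)$ are free. On each tape every third zone is long. Up to the zone spelling $\omega_{\leq k}\sep$, each tape thus has $(M+3)k^2/6+O(k)$ digits, of which $Mk^2a_k(\omega)/6+O(k)$ are free. Put $n_k=\lfloor(M+3)k^2/6\rfloor$. Since $|D|=B^{M/(M+1)}$, the number of possibilities for the first $n_k$ digits of both tapes of an element of $Z(j,\tau,\omega)$ is
\begin{equation}
\label{eq:count}
B^{\gamma a_k(\omega)n_k+O(k)}.
\end{equation}
This set of possibilities depends only on the first $k+O(1)$ letters of $\omega$. Note that $k=o(n_k)$ and $n_{k+1}/n_k\to1$.

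For the lower bounds, choose the free digits uniformly and independently. This defines a measure on $Y_\omega$ that gives equal mass to the squares counted in~\eqref{eq:count}. At every point of $Y_\omega$, its lower and upper local dimensions are $\gamma\liminf a_k(\omega)$ and $\gamma\limsup a_k(\omega)$. These are lower bounds for $\dimH Y_\omega$ and $\dimP Y_\omega$ respectively.

For the upper bounds, fix $t>0$, and let $Y^k$ be the union of the sets $Y_\omega$ with $a_k(\omega)<t$. Only $2^{k+O(1)}$ prefixes of $\omega$ matter in~\eqref{eq:count}, so $Y^k$ is covered by $B^{\gamma tn_k+O(k)}$ squares of side $B^{-n_k}$.

If $t>\sup\liminf a_k$, then $Y\subseteq\bigcup_{k\geq m}Y^k$ for every $m$. The series $\sum_k B^{(\gamma t-s)n_k+O(k)}$ converges for every $s>\gamma t$, so $\dimH Y\leq\gamma t$. If $t>\sup\limsup a_k$, then $Y$ is covered by the countably many sets $\bigcap_{k\geq m}Y^k$. Each has upper box dimension at most $\gamma t$, so $\dimP Y\leq\gamma t$.
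\end{proof}

\begin{lemm}
\label{lemm:trees}
Let $t\in[0,1]$.
\begin{enumerate}
\item If $t$ is a $\Sigma^0_3$ real, there is an r.e.\ tree $T$ with $\sup_{\omega\in[T]}\liminf_k a_k(\omega)=t$.
\item If $t$ is a $\Sigma^1_1$ real, there is an r.e.\ tree $T$ with $\sup_{\omega\in[T]}\limsup_k a_k(\omega)=t$.
\end{enumerate}
In both cases $0^\infty\in[T]$, and $T$ is obtained effectively from a definition of $\{r\in\bbQ:r<t\}$.
\end{lemm}

\begin{proof}
Let $r$ range over the rationals in $(0,1)$. Let $b^r$ be the binary sequence of density $r$ given by $b^r_j=\lfloor jr\rfloor-\lfloor(j-1)r\rfloor$.

(1) There is a decidable predicate $R$ such that $r<t$ is equivalent to $\exists m\,\forall n\,\exists l\ R(r,m,n,l)$. Enumerate all pairs $(r,m)$ as $(r_i,m_i)_{i\geq0}$. Let $T$ consist of the words $0^k$, and of the prefix of length $k$ of $0^i1b^{r_i}$ whenever $\forall n\leq k\ \exists l\ R(r_i,m_i,n,l)$. This is an r.e.\ tree. Its paths are $0^\infty$ and the sequences $0^i1b^{r_i}$ for which $\forall n\,\exists l\ R(r_i,m_i,n,l)$. Their densities have supremum $t$.

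(2) By Kleene's normal form~\cite{Rog67}, there are uniformly decidable prefix-closed sets $S_r\subseteq\bbN^*$ such that $S_r$ has an infinite path exactly when $r<t$. Enumerate the rationals of $(0,1)$ as $(r_i)_{i\geq0}$. Call a finite or infinite set $E=\{e_1<e_2<\cdots\}$ of integers \emph{$i$-admissible} if every nonempty finite prefix of
\[
(e_1-i-2,\ e_2-e_1-1,\ e_3-e_2-1,\ \ldots)
\]
belongs to $S_{r_i}$. For such a set, let $\omega^{i,E}$ be the sequence that has a $1$ at position $i+1$, agrees with $b^{r_i}$ on the intervals $(e!,(e+1)!]$ for $e\in E$, and is $0$ elsewhere.

For each $i$ these sequences form a compact set and begin with $0^i$. Together with $0^\infty$, all of them therefore form a closed set. Let $T$ be the set of its prefixes. It is r.e., because finite sets $E$ already give all the prefixes.

If $E$ is finite then $a_k(\omega^{i,E})\to0$. If $E$ is infinite then $\limsup a_k(\omega^{i,E})=r_i$: it is at most $r_i$, and this value is approached along $k=(e+1)!$ with $e\in E$. Finally, an infinite $i$-admissible set exists exactly when $r_i<t$.
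\end{proof}

The next lemma gives the matching upper bounds. It is an effective counterpart of results of Mattila and Mauldin~\cite{MM97}, who studied the descriptive complexity of these two dimensions as functions of a compact set.

\begin{lemm}
\label{lemm:upper}
For a rational planar IFS with attractor $K$ and for $r\in\bbQ$, the relation $r<\dimH\partial K$ is $\Sigma^0_3$ and the relation $r<\dimP\partial K$ is $\Sigma^1_1$.
\end{lemm}

\begin{proof}
We may assume that $r\geq0$. In this proof, squares are open and have rational vertices. Iterating the IFS approximates $K$ effectively in the Hausdorff metric. A square $U$ misses $\partial K$ if and only if $U\subseteq K$ or $U\cap K=\varnothing$, and both conditions are $\Pi^0_1$. By compactness, a finite family of squares covers $\partial K$ if and only if it can be completed, by finitely many squares missing $\partial K$, to a cover of a fixed closed rational square containing $K$. This is a $\Sigma^0_2$ condition.

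Now $r<\dimH\partial K$ holds if and only if there are rationals $r'>r$ and $\varepsilon>0$ such that no finite family of squares $(U_i)$ with $\sum_i(\operatorname{diam}U_i)^{r'}<\varepsilon$ covers $\partial K$. This is a $\Sigma^0_3$ condition.

We claim that $r<\dimP\partial K$ holds if and only if there are a rational $r'>r$ and a nonempty compact set $F\subseteq\partial K$ such that $F\cap U$ has upper box dimension at least $r'$ for every square $U$ meeting $F$. Such a set has $\dimP F\geq r'$ by Baire's theorem. Conversely, if $r<r'<\dimP\partial K$, we obtain $F$ by removing from $\partial K$ all the squares $U$ with $\dimP(\partial K\cap U)\leq r'$. This proves the claim. The conditions on $F$ are arithmetical in a dense sequence of points of $F$, so the existence of $F$ is a $\Sigma^1_1$ condition.
\end{proof}

\begin{theo}
\label{theo:main}
Let $1\leq s<2$.
\begin{enumerate}
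\item There is a rational planar self-affine set $K$ with nonempty interior and $\dimH\partial K=s$ if and only if $s$ is a $\Sigma^0_3$ real.
\item There is a rational planar self-affine set $K$ with nonempty interior and $\dimP\partial K=s$ if and only if $s$ is a $\Sigma^1_1$ real.
\end{enumerate}
In both cases the linear parts can be taken diagonal, with diagonal entries that are negative powers of $2$.
\end{theo}

\begin{proof}
Lemma~\ref{lemm:upper} shows that the conditions are necessary. Conversely, $\gamma_M$ is rational and tends to $2$. Choose $M$ with $\gamma_M>s$, apply Lemma~\ref{lemm:trees} to $t=s/\gamma_M$, and apply Proposition~\ref{prop:formula} to the resulting tree. The base $B$ used there is a power of $2$.
\end{proof}

\begin{coro}
\label{coro:complete}
For rational planar self-affine sets, the property $\dimH\partial K>1$ is $\Sigma^0_3$-complete and the property $\dimP\partial K>1$ is $\Sigma^1_1$-complete. For every $\varepsilon<1/2$, no algorithm computes either dimension with error at most $\varepsilon$. All of this remains true if $K$ is promised to have nonempty interior.
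\end{coro}

\begin{proof}
Membership in the two classes is Lemma~\ref{lemm:upper}. Let $S\subseteq\bbN$ be a $\Sigma^0_3$ set. For $z\in\bbN$, put $t=1$ if $z\in S$ and $t=0$ otherwise. This is a $\Sigma^0_3$ real, uniformly in $z$. Fix $M$ with $\gamma_M>1+2\varepsilon$. Lemma~\ref{lemm:trees} and Proposition~\ref{prop:formula} compute from $z$ a set $K$ with nonempty interior, such that $\dimH\partial K=\gamma_M$ if $z\in S$ and $\dimH\partial K=1$ otherwise. The proof for packing dimension is the same, with $S$ a $\Sigma^1_1$ set.
\end{proof}

\section{Computing the dimension of attractors of automata}
\label{sect:comp}

The sets of Theorem~\ref{theo:full} are finite unions of translates of attractors of automata. We now show that such attractors have computable dimension. For these sets, therefore, only the exact comparison with $2$ is undecidable.

We return to $d$ tapes and bases $B_1,\ldots,B_d$. An \tdef{$n$-box} is the image under $\Delta$ of a cylinder prescribing the first $\lceil n/\log B_i\rceil$ digits of each tape $i$. Its sides are comparable to $e^{-n}$, and a set of diameter at most $e^{-n}$ meets a bounded number of $n$-boxes.

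A finite set $L$ of labels is \tdef{separated} if, on each tape, no word occurring in $L$ is a proper prefix of another. The attractor of $(f_w)_{w\in L}$ is then a Bara\'nski sponge~\cite{Bar07,DS17}. The next lemma is essentially due to Das and Simmons~\cite{DS17}, who expressed the dimension of these sponges through time-dependent Bernoulli measures. We give a proof along their lines in the effective form that we need.

\begin{lemm}
\label{lemm:sponge}
Given a nonempty separated set $L$, one can compute to any precision the Hausdorff dimension of the attractor $Y$ of $(f_w)_{w\in L}$.
\end{lemm}

\begin{proof}
The constants implied by $O(\cdot)$ below are computable from $L$ and the bases. For a probability vector $p$ on $L$, let $\chi_i(p)=\sum_w p(w)|w_i|\log B_i$. For a set $I$ of tapes, let $H_I(p)$ be the entropy of $(w_i)_{i\in I}$ when $w$ has law $p$.

Fix a small rational $\varepsilon>0$, put $\theta=1+\varepsilon$, and choose a finite $\varepsilon$-dense set of positive rational probability vectors. A \emph{schedule} is a function $p(t)$ of $t>0$, with values in this set, that is constant on each \emph{epoch} $[\theta^j,\theta^{j+1})$. Given $n>0$, define $\tau_i$ and $\Phi(p,n)$ by
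\[
\int_0^{\tau_i}\chi_i(p(t))\,dt=n,\qquad
\Phi(p,n)=\frac1n\int_0^\infty H_{\{i\,:\,t<\tau_i\}}(p(t))\,dt .
\]
Each $\tau_i$ is comparable to $n$. Changing $n$ by a factor at most $\theta$, or changing $p$ on $(0,\varepsilon n)$, moves each $\tau_i$ by $O(\varepsilon n)$ and so changes $\Phi$ by $O(\varepsilon)$. Let $\delta=\sup_p\liminf_n\Phi(p,n)$, with $n$ running over the integers. We claim that
\begin{equation}
\label{eq:delta}
\delta\leq\dimH Y\leq\delta+O(\varepsilon\log(1/\varepsilon)).
\end{equation}

For the lower bound, choose labels independently, the $m$th with law $p(m)$. By the strong law of large numbers, almost surely the digits prescribed on tape $i$ by the $n$-box of this sequence contain $\tau_i+o(n)$ complete words. As $L$ is separated, the digits determine these words. By the strong law again, their joint probability is $\exp(-n\Phi(p,n)+o(n))$. The mass distribution principle gives $\dimH Y\geq\liminf\Phi(p,n)$.

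For the upper bound, assign to each sequence of labels a schedule that is $\varepsilon$-close to its empirical frequencies on each epoch containing an integer. For large $n$, its $n$-box is determined by $O(\varepsilon n)$ labels near the times $\tau_i$, together with the following data for each epoch: the words on the set $I$ of tapes whose $\tau_i$ lies beyond that epoch. For an epoch with $\ell$ labels and schedule value $p$, counting sequences with given frequencies leaves at most
\[
(\ell+1)^{|L|}\exp\big(\ell H_I(p)+O(\ell\varepsilon\log(1/\varepsilon))\big)
\]
possibilities for these data. For fixed $\varepsilon$ the number of relevant epochs is logarithmic in $n$, so there are $e^{o(n)}$ choices of schedule on them. Hence the sequences with $\Phi(p,n)<s$ are covered by
\[
\exp\big(ns+O(n\varepsilon\log(1/\varepsilon))+o(n)\big)
\]
$n$-boxes. If $s>\delta$, every sequence satisfies $\Phi(p,n)<s$ for infinitely many $n$. Summing over $n$ proves~\eqref{eq:delta}.

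It remains to compute $\delta$ up to $O(\varepsilon)$. The function $\Phi$ is unchanged when $t$ and $n$ are rescaled together. Up to $O(\varepsilon)$, the value $\Phi(p,\theta^j)$ is therefore a computable rational function $\Psi$ of the values of $p$ on the epochs $j-m,\ldots,j+m$, where $m$ is computable and neither $m$ nor $\Psi$ depends on $j$. Form the finite graph whose vertices are these windows of $2m+1$ values and whose edges shift the window by one epoch. Then $\sup_p\liminf_j\Psi$ is the maximum, over the simple cycles of this graph, of the minimum of $\Psi$ along the cycle.
\end{proof}

\begin{theo}
\label{theo:computable}
There is an algorithm that, given a $d$-tape automaton, a state $q$ with $X_q\neq\varnothing$ and a rational $\varepsilon>0$, computes $\dimH X_q$ with error at most $\varepsilon$.
\end{theo}

\begin{proof}
Every infinite run ends in a strongly connected component. So $X_q$ is a countable union of invertible affine images of attractors of the components reachable from $q$, and it contains an image of each of them. We may thus assume that the automaton is strongly connected.

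Fix a large integer $k$, and let $L$ be the set of distinct labels read by runs of $k$ transitions. We modify each $w\in L$ in two ways.
\begin{itemize}
\item Choose a run of $k$ transitions reading $w$, and extend it at each end by at most $|\mcQ|$ transitions to a loop at $q$. Let $w^+$ be the label of this loop.
\item In front of each word $w_i$, write its length, using a fixed number $O(\log k)$ of digits. Let $\widehat w$ be the resulting label. The set of all $\widehat w$ is separated.
\end{itemize}
Concatenating the labels $w$, $w^+$ or $\widehat w$ and applying $\Delta$ defines three maps $\pi$, $\pi^+$ and $\widehat\pi$ on $L^\bbN$. We have
\[
\pi^+(L^\bbN)\subseteq X_q\subseteq\pi(L^\bbN),
\]
and Lemma~\ref{lemm:sponge} computes $\dimH\widehat\pi(L^\bbN)$. It is enough to show that the dimensions of the three images differ by $O(\log k/k)$, with a constant computable from the automaton.

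Let $\varphi$ and $\psi$ be two of the three maps. Prescribe the digits of an $n$-box, and consider the sequences of labels whose $\varphi$-concatenation begins with these digits. Each label contributes at least $k$ digits to each tape, so only the first $O(n/k+1)$ labels are involved. For each of these labels $w$, record the lengths $|w_i|$ and the two runs added to form $w^+$. There are $O(k^d)$ possible records per label.

Given the records, we can delete the digits added by $\varphi$ and insert those added by $\psi$. On each tape this determines a prefix of the $\psi$-concatenation, shorter than the prescribed one by at most $O((n/k+1)\log k)$ digits. Hence there are a number $\eta=O(\log k/k)$ and a constant $C_k$ with the following property: for every set $U$ of diameter at most $e^{-n}$, the set $\psi(\varphi^{-1}(U))$ is covered by $C_ke^{\eta n}$ sets of diameter at most $C_ke^{-(1-\eta)n}$. Applying this to covers of $\varphi(L^\bbN)$ gives
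\[
\dimH\psi(L^\bbN)\leq\frac{\dimH\varphi(L^\bbN)+\eta}{1-\eta}.
\]
All these dimensions are at most $d$, so the required estimate follows.
\end{proof}

\section{Conclusion}

Theorem~\ref{theo:computable} relies on the digit structure provided by an automaton, and we do not know how far it extends. Is the Hausdorff dimension of every rational self-affine set a computable number? Theorem~\ref{theo:full} does not exclude this, but it shows that no such algorithm could also decide when the dimension is maximal.

Theorem~\ref{theo:main} leaves out the single value $s=2$. Can a planar self-affine set with nonempty interior have a boundary of dimension $2$, or even of positive area?

Finally, our constructions need two features: pieces that overlap, and heads that move at different speeds. It would be interesting to know which boundary dimensions remain possible without one of them, that is, for rational self-affine sets satisfying the open set condition, or for rational self-similar sets.

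\end{document}
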